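\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\gain}{gain}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On Morse rays in geodetic graphs and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected graph is $k$-geodetic if no two vertices are joined by more than $k$ geodesics, and geodetic if it is $1$-geodetic. We prove that a $2$-connected, locally-finite, quasi-transitive geodetic graph has no Morse ray. It follows that every group with a geodetic Cayley graph is a free product of finite groups, a free group, and one-ended groups with empty Morse boundary. In particular, no freely indecomposable acylindrically hyperbolic group is geodetic, and Shapiro's question has a positive answer for hyperbolic, Coxeter and right-angled Artin groups. For $k>1$ the situation is different. A hyperbolic group acts freely and cocompactly on a $k$-geodetic graph, for some $k$, exactly when it is virtually-free and its infinite order elements have cyclic centralisers, and then one may take $k=4$.
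\end{abstract}

\maketitle

\section{Introduction}

A connected graph is \emph{$k$-geodetic} if no two of its vertices are joined by more than $k$ geodesics, and \emph{geodetic} if this holds with $k=1$. The same words are applied to a group if they apply to its Cayley graph for some finite inverse-closed generating set. A free product of finitely many finite groups and a free group of finite rank is called \emph{plain}. Plain groups are geodetic, and Shapiro \cite{Shapiro} asked whether there are any other geodetic groups.

Our first result is an obstruction in graph theory. Recall that a geodesic ray is \emph{Morse} if quasi-geodesics with endpoints on the ray stay close to it. Such rays are the hyperbolic directions of a space which need not itself be hyperbolic.

\begin{theoremx}\label{thm:graph}
Let $X$ be a geodetic graph. Suppose that, for some $r$, any two edges with a common vertex lie on a circuit of length at most $2r+1$. Then $X$ has no Morse ray.
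\end{theoremx}

The hypothesis holds whenever $X$ is $2$-connected, locally-finite and quasi-transitive. Applying the theorem to the blocks of a Cayley graph gives a structure theorem for all geodetic groups. It assumes neither hyperbolicity nor finite presentability.

\begin{theoremx}\label{thm:group}
Let $G$ be a geodetic group or, more generally, a group acting freely and cocompactly on a geodetic graph. Then $G$ is the free product of a plain group and finitely many one-ended groups which have no Morse ray.
\end{theoremx}

\begin{corollaryx}\label{cor:classes}
Let $G$ be a finitely generated group.
\begin{itemize}
\item[(a)] If $G$ is acylindrically hyperbolic and is not a non-trivial free product, then $G$ is not geodetic.
\item[(b)] If $G$ is a hyperbolic group, a Coxeter group or a right-angled Artin group, then $G$ is geodetic if and only if it is plain.
\end{itemize}
\end{corollaryx}

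Part (a) applies, for example, to one-ended groups hyperbolic relative to proper subgroups, to mapping class groups of closed orientable surfaces of genus at least two, and to $\mathrm{Out}(F_n)$ for $n\geq 3$; see \cite{Osin}.

Earlier work has mostly needed a global hypothesis. Papasoglu \cite{Papasoglu} proved that a hyperbolic geodetic group is virtually-free. Elder and Piggott \cite{EP} obtained plainness when all isometric circuits have length at most five. Elder, Piggott and Townsend \cite{EPT} proved that a hyperbolic $k$-geodetic group is virtually-free and that its infinite order elements have cyclic centralisers. The preprint \cite{EGPST} announced that all geodetic groups are virtually-free. We could not verify the case of its Theorem~4.8 in which one basepoint lies on the ray from the other, the more recent paper \cite{Carvalho} records the question as open, and we do not use that claim.

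It was conjectured in \cite[Conjecture C]{EPT} that every hyperbolic $k$-geodetic group is geodetic. Carvalho \cite{Carvalho} found a $2$-geodetic Cayley graph for the non-plain group $\Z_4\ast_{\Z_2}S_3$, and asked whether this group is geodetic. By Corollary~\ref{cor:classes} it is not, so the conjecture is false. Our last two results describe what replaces it. If several orbits of vertices are allowed, the necessary conditions of \cite{EPT} are also sufficient, and the classes obtained stop growing at $k=4$.

\begin{theoremx}\label{thm:four}
For a hyperbolic group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ acts freely and cocompactly on a $k$-geodetic graph for some $k$;
\item[(b)] $G$ acts freely and cocompactly on a $4$-geodetic graph;
\item[(c)] $G$ is virtually-free and each infinite order element has cyclic centraliser.
\end{itemize}
\end{theoremx}

Hyperbolicity cannot be omitted here, as the lamplighter group $\Z_3\wr\Z$ shows (Example~\ref{ex:lamp}). For Cayley graphs we prove the converse in a family which contains Carvalho's example.

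\begin{theoremx}\label{thm:amalgam}
Let $G=A\ast_C B$ with $A$ and $B$ finite and $C$ cyclic. Then $G$ is $k$-geodetic for some $k$ if and only if each infinite order element has cyclic centraliser.
\end{theoremx}

The resulting picture for hyperbolic groups is shown in Fig.~\ref{fig:classes}. Two questions are not settled here: whether the one-ended factors permitted by Theorem~\ref{thm:group} actually occur, and whether the last containment in the figure is an equality.

\begin{figure}[ht]
\[
\begin{array}{lllllll}
\text{plain} & & \text{hyperbolic} & & \text{hyperbolic} & & \text{groups satisfying}\\
\text{groups} & = & \text{geodetic} & \subsetneq & k\text{-geodetic} & \subseteq & \text{the conditions}\\
 & & \text{groups} & & \text{groups} & & \text{of Theorem \ref{thm:four}}
\end{array}
\]
\caption{\small Classes of hyperbolic groups.}
\label{fig:classes}
\end{figure}

\section{Preliminaries}

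Graphs are simple and connected, with path metric $d$. We write $|\alpha|$ for the length of a path $\alpha$, write $\alpha[i,j]$ for a subpath, and denote concatenation by juxtaposition. Circuits are embedded. An action of a group on a graph is \emph{free and cocompact} if the graph is locally-finite, vertex stabilisers are trivial, and there are finitely many orbits of vertices. Edges may be inverted, so the action of a group on its Cayley graph is an example.

A path is a \emph{$(\lambda,\varepsilon)$-quasi-geodesic} if each subpath, from $u$ to $v$ say, has length at most $\lambda d(u,v)+\varepsilon$. A geodesic ray $\gamma\colon\N\to X$ is \emph{Morse} if for all $\lambda,\varepsilon$ there is an $M$ such that every $(\lambda,\varepsilon)$-quasi-geodesic from $\gamma(a)$ to $\gamma(c)$ lies within distance $M$ of the segment of $\gamma$ between these vertices. For locally-finite graphs the existence of a Morse ray is a quasi-isometry invariant \cite{Cordes}, so it makes sense for finitely generated groups; it says that the Morse boundary is non-empty. Infinite hyperbolic groups have Morse rays, and so do finitely generated acylindrically hyperbolic groups \cite{Osin,Sisto}. By Stallings' theorem, this covers all finitely generated groups with more than one end.

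For the rest of this section $X$ is geodetic, and $[u,v]$ is the geodesic from $u$ to $v$. Two geodesics with the same initial vertex share an initial segment and are disjoint afterwards. An edge $zz'$ is \emph{horizontal from} a vertex $v$ if $d(v,z)=d(v,z')$. An \emph{isometric circuit of radius $h$} is a circuit of length $2h+1$ in which every arc of length $h$ is a geodesic. It is \emph{convex}: it contains the geodesic between any two of its vertices.

The next lemma is known; see \cite[Lemma 11]{EP} and \cite[Lemma 3.1]{EGPST}.

\begin{lemma}\label{lem:horizontal}
Let $v$ be a vertex and $zz'$ an edge.
\begin{itemize}
\item[(a)] If $z'$ is not the vertex preceding $z$ on $[v,z]$, then either $[v,z]$ followed by $zz'$ is a geodesic or $zz'$ is horizontal from $v$.
\item[(b)] Suppose $zz'$ is horizontal from $v$, and let $o$ be the last common vertex of $[v,z]$ and $[v,z']$. Then $[o,z]$, $zz'$ and $[z',o]$ form an isometric circuit.
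\end{itemize}
\end{lemma}

\begin{proof}
For (a), if $d(v,z')=d(v,z)-1$ then $[v,z]$ passes through $z'$.

For (b), number the vertices of the circuit $v_i$, $i\in\Z/(2h+1)$, with $v_0=o$. Suppose both arcs of length $h$ starting at $v_i$ are geodesics, as is the case for $i=0$. Then $d(v_{i+1},v_{i+h+1})\geq h-1$. Equality would give a second geodesic from $v_i$ to $v_{i+h+1}$, so this distance is $h$. Hence $d(v_{i+1},v_{i+h+2})\geq h-1$. Equality would give a second geodesic from $v_{i+1}$ to $v_{i+h+1}$, so this distance is also $h$. Thus both arcs of length $h$ starting at $v_{i+1}$ are geodesics, and we conclude by induction.
\end{proof}

We denote the circuit in (b) by $C(v,zz')$. We call $o$ its \emph{apex}, and $[z,o]$ and $[z',o]$ its \emph{halves}.

\begin{lemma}\label{lem:turn}
If two edges with a common vertex lie on a circuit, then any shortest circuit containing them is isometric.
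\end{lemma}

\begin{proof}
Let $x$ be the common vertex. Removing $x$ from a shortest circuit leaves a path $\pi\colon[0,n]\to X$ which is shortest among the paths with the same endpoints that avoid $x$. Put $f(i)=d(x,\pi(i))$. For $i<j$ we have
\[
d(\pi(i),\pi(j))=\min\{j-i,\ f(i)+f(j)\}.
\]
The two terms are never equal, since otherwise there would be one geodesic through $x$ and another avoiding it. Hence $i+f(i)\neq j-f(j)$ for all $i,j$; for $i\geq j$ this is trivial. The sequence $i+f(i)$ rises from $1$ to $n+1$ in steps of size at most $2$. So it takes one of the values $t,t+1$ whenever $0\leq t\leq n$.

Choose $j$ so that $[x,\pi(j)]$ and $[x,\pi(j+1)]$ have different first edges. Then $f(j)=f(j+1)$. With $t=j-f(j)\leq n$, both $t$ and $t+1$ are values of $i-f(i)$, so $t<0$. Thus $f(j)\geq j+1$, which says that $x,\pi(0),\dots,\pi(j)$ is a geodesic. By symmetry so is $x,\pi(n),\dots,\pi(j+1)$. Now apply Lemma~\ref{lem:horizontal}(b).
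\end{proof}

\section{Isometric circuits can be moved along a ray}\label{sec:move}

In this section and the next, $X$ and $r$ are as in Theorem~\ref{thm:graph} and $\gamma$ is a geodesic ray in $X$. We show how an isometric circuit attached to $\gamma$ gives rise to another one attached further along.

For a vertex $v$, the sequence $d(v,\gamma(n))-n$ is non-increasing and bounded below. Let $\beta(v)$ be its eventual value. The function $\beta$ is $1$-Lipschitz and $\beta(\gamma(n))=-n$. For large $n$, the geodesic $[v,\gamma(n+1)]$ extends $[v,\gamma(n)]$. So if $zz'$ is an edge with $\beta(z)=\beta(z')$, the circuit $C(\gamma(n),zz')$ and its apex are independent of $n$ for large $n$.

\begin{definition}
If this apex is $\gamma(b)$, we say that the circuit \emph{hangs at $b$} and call $zz'$ its \emph{base}. Each half, followed by $\gamma[b,\infty)$, is then a geodesic ray.
\end{definition}

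\begin{lemma}\label{lem:exit}
Let $D$ be an isometric circuit of radius $g$ which contains $\gamma(c-1)$ and $\gamma(c)$ but not $\gamma(c+1)$. Let $u$ be the arc of $D$ of length $g$ which ends with $\gamma(c-1),\gamma(c)$. Let $x$ be the vertex of $u$ furthest from $\gamma(c)$ such that $[x,\gamma(c)]\,\gamma[c,\infty)$ is geodesic. Then some circuit hangs at an integer $b\geq c$ and has $[x,\gamma(c)]\,\gamma[c,b]$ as a half.
\end{lemma}

\begin{proof}
Let $x'$ be the neighbour of $x$ on $D$ that is not on $[x,\gamma(c)]$. For large $n$, the path $[\gamma(n),x]$ followed by $xx'$ is not a geodesic. This follows from the choice of $x$ if $x'$ lies on $u$, and otherwise the path contains an arc of $D$ of length $g+1$. By Lemma~\ref{lem:horizontal}(a), $\beta(x)=\beta(x')$.

The apex of the resulting circuit lies on $[x,\gamma(c)]\,\gamma[c,\infty)$. Suppose it lies on $[x,\gamma(c)]$. Then $d(x',\gamma(c))=d(x,\gamma(c))$, so $[x',\gamma(c)]$ avoids $x$. By convexity it is the other arc of $D$, which meets $[x,\gamma(c)]$ only in $\gamma(c)$. So in every case the apex is $\gamma(b)$ with $b\geq c$.
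\end{proof}

Let $C$ be a circuit of radius $h$ which hangs at $b$. Let $zz'$ be its base, and let $w=[z,\gamma(b)]$ and $w'=[z',\gamma(b)]$ be its halves. For any path $\tau$ from $\gamma(b)$ to a vertex $y$,
\begin{equation}\label{eq:both}
w\tau\text{ is a geodesic}\iff w'\tau\text{ is a geodesic}.
\end{equation}
Indeed, if only $w\tau$ were a geodesic, then $zz'$ followed by $[z',y]$ would be a different path from $z$ to $y$ of length at most $|w\tau|$.

\begin{definition}
A \emph{deviation} for $C$ is a geodesic $\tau$ which follows $\gamma$ from $\gamma(b)$ to some $\gamma(c)$ with $c>b$, then leaves $\gamma$ and has at most $r$ further edges, and for which $w\tau$ is not a geodesic. We call $c$ its \emph{exit}. A deviation is \emph{minimal} if no proper initial segment is a deviation.
\end{definition}

By \eqref{eq:both} the choice of half does not matter. Every deviation has an initial segment which is a minimal deviation with the same exit.

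Deviations exist. By Lemma~\ref{lem:turn}, the last edge of $w$ and the edge $\gamma(b)\gamma(b+1)$ lie on an isometric circuit of radius $g\leq r$. Let $\tau$ be the arc of this circuit of length $g$ that begins $\gamma(b),\gamma(b+1)$. Then $w\tau$ contains an arc of length $g+1$, so it is not a geodesic. In particular $\tau$ leaves $\gamma$, and it is a deviation.

\begin{proposition}\label{prop:flip}
Let $\tau$ be a minimal deviation for $C$, with exit $c$. There are vertices $o$ on $w$ and $o'$ on $w'$, both different from $\gamma(b)$, with the following properties.
\begin{itemize}
\item[(a)] The path $[o,\gamma(b)]\,\tau$ is an arc of an isometric circuit of radius $d(o,\gamma(b))+|\tau|-1$.
\item[(b)] Some circuit hangs at an integer $b^+\geq c$ and has a half of the form $[x,o]\,[o,\gamma(b)]\,\gamma[b,b^+]$ with $d(x,o)<r$.
\item[(c)] Statements \textup{(a)} and \textup{(b)} also hold for $o'$, and
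\[
d(o,\gamma(b))+d(o',\gamma(b))\geq h+1.
\]
\end{itemize}
\end{proposition}

We call $o$ and $o'$ the \emph{pivots} of $\tau$.

\begin{proof}
Let $y^-y$ be the last edge of $\tau$. By minimality, \eqref{eq:both} and Lemma~\ref{lem:horizontal}(a), this edge is horizontal from both $z$ and $z'$, and
\[
d(z,y)=d(z',y)=h+|\tau|-1 .
\]
Since $\tau$ is a geodesic and $w\tau$ is not, $[z,y]$ avoids $\gamma(b)$. So the apex $o$ of $D=C(z,y^-y)$ lies on $w$ and is not $\gamma(b)$. This proves (a). Define $o'$ in the same way.

The circuit $D$ is convex and leaves $\gamma$ at $\gamma(c)$, so it does not contain $\gamma(c+1)$. Apply Lemma~\ref{lem:exit} to $D$. By (a), the arc $u$ passes through $o$ and extends beyond it by $|\tau|-(c-b)-1<r$ edges. As $[o,\gamma(b)]\,\gamma[b,\infty)$ is geodesic, $x$ is $o$ or lies beyond $o$. This proves (b).

It remains to prove the inequality. The edge $zz'$ is horizontal from $y$; let $E=C(y,zz')$. The vertex $o$ lies on $[y,z]$. Measuring in $C$ gives $d(o,z')=d(o,z)+1$, so $o$ does not lie on $[y,z']$. Hence $o$ lies on $E$, and likewise so does $o'$. If the inequality failed, the arc of $C$ from $o$ to $o'$ through $\gamma(b)$ would be a geodesic. By convexity $\gamma(b)$ would lie on $E$, and hence on $[y,z]$ or $[y,z']$. We have seen that it does not.
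\end{proof}

\section{Geodetic blocks have no Morse rays}

We keep the notation of Section~\ref{sec:move} and assume, for a contradiction, that $\gamma$ is Morse. We begin with two consequences of this assumption.

\begin{lemma}\label{lem:short}
For each $\varepsilon\geq0$ there is a $K(\varepsilon)$ with the following property. If an isometric circuit contains a segment of $\gamma$ of length $s$ and has radius at most $s+\varepsilon$, then $s\leq K(\varepsilon)$.
\end{lemma}

\begin{proof}
The complementary arc has length between $s+1$ and $s+2\varepsilon+1$, so it is a $(1,2\varepsilon+1)$-quasi-geodesic. It therefore lies within a distance depending only on $\varepsilon$ of the segment. But the circuit is isometric, so a middle vertex of the arc is at distance at least $s/2$ from the segment.
\end{proof}

\begin{lemma}\label{lem:far}
For each $M$ there is an $N$ with the following property. Every hanging circuit of radius at least $2N$ has a half all of whose vertices at distance at least $N$ from the apex are further than $M$ from $\gamma$. In particular, both ends of its base are at distance at least $M$ from $\gamma$.
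\end{lemma}

\begin{proof}
Suppose a vertex $v$ of a half is within $M$ of $\gamma$. Then $[v,\gamma(b)]$ is part of a $(1,2M)$-quasi-geodesic with endpoints on $\gamma$. So it lies within $M_1$ of $\gamma$, where $M_1$ depends only on $M$.

Put $N=2M_1+1$. If neither half has the stated property, then the two vertices of the circuit at distance $N$ from the apex are within $M_1$ of vertices $\gamma(i)$ and $\gamma(i')$ respectively. They have the same value of $\beta$, so $|i-i'|\leq 2M_1$, and they are at most $4M_1$ apart. But the circuit is isometric, so they are $2N$ apart.
\end{proof}

The main step is to move a circuit along $\gamma$ so that its base travels at bounded speed while its radius tends to infinity. A single move may shrink the circuit. We will choose each move to advance as far as possible, and then the loss at one move is paid for by the advance at the one before.

\begin{proposition}\label{prop:sequence}
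There are a constant $\Delta$ and circuits $C_1,C_2,\dots$ hanging at $b_1<b_2<\cdots$ whose radii $h_j$ tend to infinity, such that each end of the base of $C_j$ is within $\Delta$ of each end of the base of $C_{j+1}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:turn} some isometric circuit contains $\gamma[0,2]$. Lemma~\ref{lem:exit} then provides a circuit $C_0$ hanging at some $b_0$.

Suppose $C_j$ has been constructed and hangs at $b_j$. A minimal deviation with exit $c$ yields, by Proposition~\ref{prop:flip}(a), an isometric circuit which contains $\gamma[b_j,c]$ and has radius at most $(c-b_j)+h_j+r$. By Lemma~\ref{lem:short} the possible exits are bounded. Let $\tau_j$ be a minimal deviation for $C_j$ whose exit $c_j$ is as large as possible. We will choose one of its two pivots and call it $o_j$; for $j=0$ the choice is arbitrary. Proposition~\ref{prop:flip}(b) then gives a circuit $C_{j+1}$, hanging at $b_{j+1}\geq c_j>b_j$, with a distinguished half
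\[
w_{j+1}=[x_j,o_j]\,[o_j,\gamma(b_j)]\,\gamma[b_j,b_{j+1}],\qquad d(x_j,o_j)<r .
\]
Put $\Phi_j=d(o_j,\gamma(b_j))$, so that
\begin{equation}\label{eq:radius}
h_{j+1}\geq \Phi_j+(b_{j+1}-b_j).
\end{equation}

Let $j\geq1$. Write $o$ for the pivot of $\tau_j$ on $w_j$, and $o'$ for the other pivot.

\medskip
\noindent\underline{Claim}. The vertex $o$ lies on $\gamma[b_{j-1},b_j]$ or on $[x_{j-1},o_{j-1}]$.

\medskip
\noindent\emph{Proof of Claim.} Otherwise $o$ lies on $[o_{j-1},\gamma(b_{j-1})]$ and is not $\gamma(b_{j-1})$. Put $\tau=\gamma[b_{j-1},b_j]\,\tau_j$. By Proposition~\ref{prop:flip}(a), the path $[o,\gamma(b_{j-1})]\,\tau$ is not a geodesic but its proper subpaths are. In particular $\tau$ is a geodesic. Since $[o,\gamma(b_{j-1})]$ is a terminal segment of a half of $C_{j-1}$, the path $\tau$ is a deviation for $C_{j-1}$. Its exit is $c_j>b_j\geq c_{j-1}$, contrary to the choice of $c_{j-1}$. \hfill$\blacksquare$

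\medskip
Suppose first that $o$ lies on $\gamma[b_{j-1},b_j]$, and put $p=d(o,\gamma(b_j))\leq b_j-b_{j-1}$. The circuit of Proposition~\ref{prop:flip}(a) contains $\gamma[b_j-p,c_j]$, and its radius exceeds the length of this segment by less than $r$. So $p\leq K(r)$ by Lemma~\ref{lem:short}. In this case we choose $o_j=o'$. Proposition~\ref{prop:flip}(c) and \eqref{eq:radius} give
\[
\Phi_j\geq h_j+1-p\geq \Phi_{j-1}+1 .
\]
Moreover $o_j$ is at distance $h_j-\Phi_j<p$ from an end of the base of $C_j$. The other end is $x_{j-1}$, so $d(o_{j-1},o_j)<r+K(r)$.

Otherwise $o$ lies on $[x_{j-1},o_{j-1}]$, and we choose $o_j=o$. Then $d(o_{j-1},o_j)<r$ and $\Phi_j\geq\Phi_{j-1}+(b_j-b_{j-1})\geq\Phi_{j-1}+1$.

Thus $\Phi_j\to\infty$, and so $h_j\to\infty$ by \eqref{eq:radius}. The vertex $x_j$ is an end of the base of $C_{j+1}$, and $d(x_{j-1},x_j)<3r+K(r)$. We may take $\Delta=3r+K(r)+2$.
\end{proof}

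\begin{proof}[Proof of Theorem \ref{thm:graph}]
For $J\geq2$ put $n=b_J-b_1\geq J-1$. Form a path $\pi$ from $\gamma(b_1)$ to $\gamma(b_J)$ as follows. Go along a half of $C_1$ to its base, visit the bases of $C_2,\dots,C_J$ in turn by geodesics of length at most $\Delta$, and return along a half of $C_J$. The triangle inequality gives $h_J\leq h_1+\Delta J+n$. Hence $|\pi|\leq Ln$ for an integer $L$ which does not depend on $J$ or on the choice of halves.

Let $M$ be the Morse constant of $\gamma$ for $(2L,0)$-quasi-geodesics. By Lemma~\ref{lem:far}, the distance from the base of $C_j$ to $\gamma$ tends to infinity with $j$. For large $J$, use the half of $C_J$ which that lemma provides for $M$. Then the number of edges of $\pi$ lying in the $M$-neighbourhood of $\gamma$ is at most a constant $B$ independent of $J$.

Give each edge of $\pi$ cost $1$ and every other edge of $X$ cost $2L$. Let $\pi'$ be a path of least cost from $\gamma(b_1)$ to $\gamma(b_J)$. Each subpath of $\pi'$ costs at most $2L$ times the distance between its endpoints. So $\pi'$ is a $(2L,0)$-quasi-geodesic, and it lies within $M$ of $\gamma$. It repeats no edge, so at most $B$ of its edges belong to $\pi$. Its cost is at most $|\pi|\leq Ln$, so it has at most $n/2$ other edges. Therefore $n\leq|\pi'|\leq B+n/2$, which is false for large $J$.
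\end{proof}

\section{Geodetic groups split as free products}

A \emph{block} of a graph is a maximal connected subgraph with no cut vertex of its own.

\begin{proof}[Proof of Theorem \ref{thm:group}]
Let $G$ act freely and cocompactly on a geodetic graph $X$. Joining each vertex of $X$ to the blocks that contain it produces a tree. The group $G$ acts on this tree without inversions and with finite quotient. Each edge stabiliser fixes a vertex of $X$ and so is trivial. By Bass--Serre theory \cite{Serre}, $G$ is the free product of a free group of finite rank and the stabilisers of finitely many blocks.

Let $H$ be the stabiliser of a block $Y$, and suppose that $H$ is infinite. Blocks are convex, so $Y$ is geodetic. There are finitely many $G$-orbits of pairs consisting of a vertex and a block containing it, so $H$ acts freely and cocompactly on $Y$. Since $Y$ is infinite it is $2$-connected, and any two of its edges with a common vertex lie on a circuit. There are finitely many $H$-orbits of such pairs of edges, so Theorem~\ref{thm:graph} applies to $Y$. As $H$ is quasi-isometric to $Y$, it has no Morse ray. In particular it is one-ended.
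\end{proof}

For Corollary~\ref{cor:classes} we must also exclude some direct products. The tool is the bound on ladder-like structures due to Elder, Piggott and Townsend \cite[Corollary 3.4]{EPT}. We give a short proof of the case we need.

\begin{lemma}\label{lem:ladder}
For all positive integers $k$ and $m$ there is an $N$ with the following property. If $\alpha,\alpha'\colon[0,N]\to X$ are geodesics in a $k$-geodetic graph and $d(\alpha(i),\alpha'(i))\leq m$ for all $i$, then $\alpha$ and $\alpha'$ have a common vertex.
\end{lemma}

\begin{proof}
Colour each pair $i<j$ of multiples of $m$ by $d(\alpha(i),\alpha'(j))-(j-i)$, an integer between $-m$ and $m$. If $N$ is large, Ramsey's theorem gives $i_0<\dots<i_{2k+1}$ whose pairs all have the same colour $e$. For $s=0,2,\dots,2k$, follow $\alpha$ from $\alpha(i_0)$ to $\alpha(i_s)$, take a geodesic to $\alpha'(i_{s+1})$, and follow $\alpha'$ to $\alpha'(i_{2k+1})$. Each of these $k+1$ paths has length $i_{2k+1}-i_0+e$, so it is a geodesic. When one of them reaches $\alpha'(i_{s+1})$, those with larger $s$ are still on $\alpha$. If $\alpha$ and $\alpha'$ were disjoint, the paths would be distinct.
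\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $H$ act freely on the vertices of a $k$-geodetic graph, and let $\rho$ be a geodesic ray. If $\sup_i d(\rho(i),h\rho(i))<\infty$ for each $h\in H$, then $H$ embeds in $\Z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ladder}, the rays $\rho$ and $h\rho$ have infinitely many common vertices. We may list infinitely many of these in an order which is increasing on both rays. If the rays differ on $t$ of the intervals between consecutive listed vertices, then some pair of vertices is joined by $2^t$ geodesics. So the rays eventually coincide: there is an integer $s(h)$ with $h\rho(i)=\rho(i+s(h))$ for all large $i$. The map $s$ is a homomorphism, and it is injective because the action is free.
\end{proof}

\begin{proposition}\label{prop:product}
Let $H_1$ map onto $\Z$ and let $H_2$ be non-trivial. Then no group containing $H_1\times H_2$ with finite index acts freely and cocompactly on a $k$-geodetic graph.
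\end{proposition}

\begin{proof}
Otherwise $H=H_1\times H_2$ acts freely and cocompactly on a $k$-geodetic graph $X$. Let $\chi\colon H\to\Z$ be a surjection which is trivial on $H_2$. Choose an integer-valued function $f$ on the vertices with $f(hv)=f(v)+\chi(h)$. Consider the finite directed graph whose vertices and edges are the $H$-orbits of vertices and of oriented edges of $X$. Weight each edge by the increase of $f$ along it.

Every closed walk decomposes into cycles, so some cycle has the greatest mean weight among all closed walks, and this mean is positive. The cycle lifts to a path of some length $\ell$ from a vertex $v$ to $gv$, where $\chi(g)>0$. By maximality, $d(v,g^nv)\geq n\ell$ for all $n\geq 1$. So the translates of the path form a geodesic ray $\rho$ with $\rho(i+\ell)=g\rho(i)$.

If $h$ commutes with $g$, then $d(\rho(i),h\rho(i))$ is periodic in $i$. By Lemma~\ref{lem:cyclic} the centraliser of $g$ is cyclic. But if $g=(g_1,g_2)$, then $g_1$ has infinite order and the centraliser contains $\langle g_1\rangle\times C_{H_2}(g_2)$, whose second factor is non-trivial.
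\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classes}]
Part (a) is immediate from Theorem~\ref{thm:group}, since $G$ has a Morse ray and is not cyclic.

For (b), suppose $G$ is geodetic but not plain. The proof of Theorem~\ref{thm:group} gives a one-ended free factor $H$ which has no Morse ray and acts freely and cocompactly on a geodetic graph. If $G$ is hyperbolic then so is $H$, which is absurd. In the other two cases, uniqueness of the Grushko decomposition shows that $H$ is again a right-angled Artin group or a Coxeter group.

A non-trivial right-angled Artin group has a Morse ray unless it is a direct product of two non-trivial right-angled Artin groups \cite{BC}. Such a product is excluded by Proposition~\ref{prop:product}.

An irreducible Coxeter group which is neither finite nor affine contains a rank one element \cite{CF}, and hence has a Morse ray \cite{CS}. So a one-ended Coxeter group with no Morse ray either is virtually $\Z^n$ with $n\geq2$, or is a direct product of two infinite Coxeter groups. Every infinite Coxeter group has a finite index subgroup mapping onto $\Z$ \cite{MV}. Both possibilities are therefore excluded by Proposition~\ref{prop:product}.
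\end{proof}

\section{Hyperbolic groups acting on $k$-geodetic graphs}

We now prove Theorem~\ref{thm:four}. Clearly (b) implies (a). That (a) implies (c) is \cite[Theorem B]{EPT} in the case of Cayley graphs. The proof below for general actions borrows the spanning tree of \cite[Lemma 3.2]{EGPST}.

\begin{proposition}\label{prop:necessary}
Let $G$ act freely and cocompactly on a hyperbolic $k$-geodetic graph $X$. Then $G$ is virtually-free and each infinite order element has cyclic centraliser.
\end{proposition}

\begin{proof}
Choose a spanning tree in which every path from a fixed root is a geodesic of $X$. If $uv$ is an edge of $X$, the tree paths from the root to $u$ and to $v$ fellow travel, with a uniform constant. Once they separate they are disjoint. By Lemma~\ref{lem:ladder}, the distance from $u$ to $v$ in the tree is uniformly bounded. So $G$ is quasi-isometric to a tree and is therefore virtually-free \cite[Theorem 20.45]{DK}.

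If $g$ has infinite order, its centraliser fixes the attracting point of $g$ in the boundary of $X$. Apply Lemma~\ref{lem:cyclic} to a geodesic ray converging to that point.
\end{proof}

For the converse it is convenient to let edges have different lengths.

\begin{lemma}\label{lem:subdivide}
Let $G$ act freely and cocompactly on a graph $Y$ whose edges have $G$-invariant odd positive lengths. Suppose any two vertices are joined by at most $j$ shortest paths. Then $G$ acts freely and cocompactly on a $4j$-geodetic graph.
\end{lemma}

\begin{proof}
Subdivide each edge into edges of length one. An inverted edge has odd length and so contains no fixed vertex; thus the action remains free. A geodesic either stays inside one original edge, or runs to an end of its first original edge, follows a shortest path of $Y$, and enters its last original edge from an end. There are at most $4j$ possibilities, and at most $1+j$ if the endpoints are interior to the same original edge.
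\end{proof}

\begin{lemma}\label{lem:finitecent}
If $G$ satisfies Theorem~\ref{thm:four}\textup{(c)}, then every non-trivial element of finite order has finite centraliser.
\end{lemma}

\begin{proof}
An infinite subgroup of a virtually-free group contains an element $g$ of infinite order, and the centraliser of $g$ is torsion-free.
\end{proof}

In the next proof we use segments of a tree as vertices, in the manner of the higher block presentations of symbolic dynamics.

\begin{proposition}\label{prop:sufficient}
If $G$ satisfies Theorem~\ref{thm:four}\textup{(c)}, then $G$ acts freely and cocompactly on a $4$-geodetic graph.
\end{proposition}

\begin{proof}
If $G$ is finite, use a complete graph. Otherwise $G$ acts on an infinite locally-finite tree $T$ without inversions, with finite stabilisers and finite quotient \cite{KPS}. A non-trivial element $c$ fixes at most $|G_v|\,|C_G(c)|$ vertices in the orbit of a vertex $v$, so it fixes finitely many vertices by Lemma~\ref{lem:finitecent}. Only finitely many conjugacy classes of elements fix a vertex. Hence there is an $L=2m+1\geq3$ such that no non-trivial element fixes a segment of length $L$ pointwise.

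A \emph{window} is an unoriented segment of $T$ of length $L$, and its \emph{centre} is its middle edge. As there are no inversions, $G$ acts freely on the set of windows. For windows $x,y$, let $\delta(x,y)$ be the distance between the midpoints of their centres, and let $\gap(x,y)$ be the distance between the subsets $x$ and $y$ of $T$. Then $\gap\leq\delta\leq\gap+L$. Put $\gain=\delta-2\gap$. Call the pair $x,y$ \emph{straight} if $x$ and $y$ are the first and last windows of a single segment of $T$.

The graph $Y$ has the windows as vertices and has two kinds of edges.
\begin{itemize}
\item A \emph{step} joins a straight pair with $\delta=1$. Its length is $M=61L$.
\item A \emph{jump} joins a non-straight pair with $\gap\leq L$. Its length is
\[
M\delta+(24L-4\gain+\epsilon),
\]
where $\epsilon\in\{0,1\}$ is chosen to make the length odd.
\end{itemize}
For a jump we have $|\gain|\leq L$, so the term in brackets lies between $20L$ and $28L+1$. By Lemma~\ref{lem:subdivide}, it suffices to show that any two windows are joined by exactly one shortest path in $Y$.

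Fix $x$ and $y$ with $\delta(x,y)=n$. Let $e_0,\dots,e_n$ be the edges of the segment $P$ that begins with the centre of $x$ and ends with the centre of $y$. Call a path in $Y$ from $x$ to $y$ \emph{monotone} if its centres lie on $P$ in weakly increasing order. This happens exactly when the values of $\delta$ on its edges sum to $n$. We will see that some monotone path has at most two jumps. By the choice of lengths, a shortest path is then monotone, has as few jumps as a monotone path can have, and subject to this has the greatest total gain. We show that exactly one path has these properties.

Along a monotone sequence of steps, the window slides in one direction. So two windows are joined by such a sequence if and only if they form a straight pair, and the sequence is then unique. This settles the case in which $x,y$ is straight. If $x,y$ is not straight and $\gap(x,y)=0$, then $xy$ is a jump of gain $n$. Any other monotone path with one jump contains a step, and so has smaller gain.

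Assume from now on that $x,y$ is not straight and $\gap(x,y)>0$. For a window $u$ centred on $P$, let $a(u)$ and $b(u)$ be the largest and smallest indices of the edges of $P$ in $u$. If $u$ and $v$ have centres $e_i$ and $e_j$ with $i\leq j$, then $\gap(u,v)=\max\{0,b(v)-a(u)-1\}$. It follows that
\begin{equation}\label{eq:gain}
\gain(u,v)\leq (a(u)-i)+(j-b(v))+1,
\end{equation}
with equality if and only if $b(v)=a(u)+1$.

Write $a=a(x)$ and $b=b(y)$. Say that $x$ \emph{turns off} if $a<m$, and that $y$ \emph{turns off} if $n-b<m$. As the pair is not straight, at least one of them turns off, and by symmetry we may assume that $x$ does. Then $x$ leaves $P$ after $e_a$. Hence every window $u$ reached from $x$ by a monotone sequence of steps has $a(u)=a$. By \eqref{eq:gain}, the first jump $uv$ of a monotone path has gain at most $a+m+1$. Equality holds exactly when
\begin{equation}\label{eq:first}
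u=x,\quad\text{and $v$ has centre $e_{a+m+1}$ and contains $e_{a+1}$.}
\end{equation}
Conversely, any $v$ as in \eqref{eq:first} is joined to $x$ by a jump, since $x\cup v$ is connected and has a branch point. There are three cases.

Suppose $y$ does not turn off. Exactly one $v$ satisfies \eqref{eq:first} and forms a straight pair with $y$, namely the first window of the segment from $e_{a+1}$ to the far end of $y$. So there is a unique optimal path, and it has one jump.

Suppose $y$ turns off and $\gap(x,y)\leq L$. If a monotone path has just one jump $uv$, then $a(u)=a$ and $b(v)=b$, so $\gap(u,v)=\gap(x,y)$. The gain is therefore greatest exactly when the path is the single jump $xy$.

Suppose $y$ turns off and $\gap(x,y)>L$. The argument just given shows that two jumps are needed. The first has the greatest possible gain exactly when \eqref{eq:first} holds, and the second exactly when the symmetric condition holds at $y$. The two windows involved must form a straight pair. So they must be the first and last windows of the segment $e_{a+1},\dots,e_{b-1}$, and this choice does give a path.
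\end{proof}

This completes the proof of Theorem~\ref{thm:four}.

\begin{example}\label{ex:lamp}
The group $\Z_3\wr\Z$, which is one-ended, solvable and not finitely presented, acts freely and cocompactly on an $8$-geodetic graph. Write its elements as pairs $(f,n)$, where $n\in\Z$ and $f$ assigns an element of $\Z_3$ to each cell $[i,i+1]$, with finite support. For $a\in\{0,1,2\}$, join $(f,n)$ to $(f',n+1)$ by an edge of length $3+2a$, where $f'$ is obtained from $f$ by adding $a$ in the cell $[n,n+1]$.

Consider a path from the identity to $(f,n)$. A cell between $0$ and $n$ is crossed an odd number of times, and the unique cheapest way to produce its value is a single crossing. Any other cell that must be visited is crossed a positive even number of times. The unique cheapest way to produce the value $0$, $1$ or $2$ is then to cross it once to the right and once to the left, with $a$ equal to $(0,0)$, $(1,0)$ or $(0,1)$ respectively. These minima can be attained simultaneously. They determine the path, except that when $n=0$ the left and right excursions may be made in either order. Now apply Lemma~\ref{lem:subdivide} with $j=2$.
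\end{example}

\section{Amalgams over cyclic groups}

It remains to prove Theorem~\ref{thm:amalgam}. Necessity follows from Proposition~\ref{prop:necessary}. For sufficiency we may assume that $C$ is a proper subgroup of both $A$ and $B$, since otherwise $G$ is finite. Suppose that the infinite order elements of $G$ have cyclic centralisers.

\begin{lemma}\label{lem:PQ}
There is a decomposition $C=P\times Q$ such that $C\cap aCa^{-1}\leq P$ for all $a\in A\setminus C$, and $C\cap bCb^{-1}\leq Q$ for all $b\in B\setminus C$.
\end{lemma}

\begin{proof}
For a prime $p$ dividing $|C|$, let $C_p$ be the subgroup of $C$ of order $p$. Its normaliser in $G$ is finite by Lemma~\ref{lem:finitecent}. If $a\in A\setminus C$ and $b\in B\setminus C$, then $ab$ has infinite order. Hence $N_A(C_p)=C$ or $N_B(C_p)=C$. Let $P$ be the product of the Sylow $p$-subgroups of $C$ for which $N_B(C_p)=C$, and let $Q$ be the product of the others. If $p$ divides $|C\cap gCg^{-1}|$, then $g$ normalises $C_p$ because $C$ is cyclic. The lemma follows.
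\end{proof}

\begin{lemma}\label{lem:rectangles}
There is an inverse-closed set $S_B\subseteq B\setminus C$ such that, for each $b\in B\setminus C$, the set $\{(c,c')\in C\times C\mid c^{-1}bc'\in S_B\}$ is the product of two cosets of $Q$. The same holds with $A$ and $P$ in place of $B$ and $Q$.
\end{lemma}

\begin{proof}
We let $S_B$ meet each double coset $CbC\neq C$ in a single set of the form $Qb_0Q$. Suppose $c,c'\in C$ and $cb_0c'\in Qb_0Q$. Since $C\cap b_0^{\pm1}Cb_0^{\mp1}\leq Q$, both $c$ and $c'$ lie in $Q$. This gives the product property.

It remains to make the choice inverse-closed. This is clear for double cosets that differ from their inverses. If $b^{-1}=cbc'$ with $c,c'\in C$, then $b=c'^{-1}c\,b\,c'c^{-1}$, so $c'c^{-1}\in Q$. The element $b_0=cb$ then satisfies $b_0^{-1}=b_0c'c^{-1}\in b_0Q$, and $Qb_0Q$ is inverse-closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amalgam}]
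The set $S=(C\setminus\{1\})\cup S_A\cup S_B$ is inverse-closed and generates $G$. Regard the cosets $gC$ as the edges of the Bass--Serre tree. Each coset spans a complete subgraph of $\Cay(G,S)$, and every other edge of $\Cay(G,S)$ joins two cosets which are adjacent in the tree. By Lemma~\ref{lem:rectangles}, the edges between two adjacent cosets form a complete bipartite graph. Its two sides are cosets of $P$ if the common vertex has type $A$, and cosets of $Q$ if it has type $B$.

Let $x,y\in G$, and let $e_0,\dots,e_n$ be the consecutive edges of the tree from $xC$ to $yC$. Inside a coset of $C$, a coset of $P$ meets a coset of $Q$ in exactly one element. So for $0<i<n$ there is exactly one $z_i\in e_i$ with neighbours in both $e_{i-1}$ and $e_{i+1}$, and consecutive $z_i$ are adjacent. It follows that $d(x,y)\leq n+2$, and that $z_i,z_{i+1},\dots,z_j$ is the only geodesic from $z_i$ to $z_j$.

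Suppose $n\geq12$. A geodesic from $x$ to $y$ visits each $e_i$, for the first time at $t_i$ say, where $0=t_0<t_1<\dots<t_n\leq n+2$. At most two of the differences $t_{i+1}-t_i$ exceed $1$. If $t_i-t_{i-1}=t_{i+1}-t_i=1$, then the geodesic is at $z_i$ at time $t_i$. This therefore happens for some $i\in\{1,3,5\}$ and for some $i\in\{n-5,n-3,n-1\}$. Hence the geodesic is determined by its first seven and last seven edges. If $n<12$, then $d(x,y)\leq13$. In either case there are at most $|S|^{14}$ geodesics from $x$ to $y$.
\end{proof}

If $C$ is non-trivial and proper in both factors, then $A\ast_C B$ is infinite, freely indecomposable and has torsion, so it is not plain. By Corollary~\ref{cor:classes}, every such group satisfying the condition of Theorem~\ref{thm:amalgam} is $k$-geodetic for some $k$ but is not geodetic.

\begin{thebibliography}{99}

\bibitem{BC}
Jason Behrstock and Ruth Charney.
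\newblock Divergence and quasimorphisms of right-angled Artin groups.
\newblock {\em Math. Ann.}, 352:339--356, 2012.

\bibitem{CF}
Pierre-Emmanuel Caprace and Koji Fujiwara.
\newblock Rank-one isometries of buildings and quasi-morphisms of Kac--Moody groups.
\newblock {\em Geom. Funct. Anal.}, 19:1296--1319, 2010.

\bibitem{Carvalho}
Andr\'e Carvalho.
\newblock A non-plain virtually free group with a strictly $2$-geodetic Cayley graph, 2026.
\newblock arXiv:2610.04491.

\bibitem{CS}
Ruth Charney and Harold Sultan.
\newblock Contracting boundaries of CAT(0) spaces.
\newblock {\em J. Topol.}, 8:93--117, 2015.

\bibitem{Cordes}
Matthew Cordes.
\newblock Morse boundaries of proper geodesic metric spaces.
\newblock {\em Groups Geom. Dyn.}, 11:1281--1306, 2017.

\bibitem{DK}
Cornelia Dru\c{t}u and Michael Kapovich.
\newblock {\em Geometric group theory}.
\newblock American Mathematical Society, Providence, RI, 2018.

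\bibitem{EGPST}
Murray Elder, Giles Gardam, Adam Piggott, Davide Spriano, and Kane Townsend.
\newblock Graphs and groups with unique geodesics.
\newblock arXiv:2311.03730, version dated April 2024.

\bibitem{EP}
Murray Elder and Adam Piggott.
\newblock Rewriting systems, plain groups, and geodetic graphs.
\newblock {\em Theoret. Comput. Sci.}, 903:134--144, 2022.

\bibitem{EPT}
Murray Elder, Adam Piggott, and Kane Townsend.
\newblock On $k$-geodetic graphs and groups, 2022.
\newblock arXiv:2211.13397.

\bibitem{KPS}
A.~Karrass, A.~Pietrowski, and D.~Solitar.
\newblock Finite and infinite cyclic extensions of free groups.
\newblock {\em J. Austral. Math. Soc.}, 16:458--466, 1973.

\bibitem{MV}
G.~A. Margulis and \`E.~B. Vinberg.
\newblock Some linear groups virtually having a free quotient.
\newblock {\em J. Lie Theory}, 10:171--180, 2000.

\bibitem{Osin}
Denis Osin.
\newblock Acylindrically hyperbolic groups.
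\newblock {\em Trans. Amer. Math. Soc.}, 368:851--888, 2016.

\bibitem{Papasoglu}
Panagiotis Papasoglu.
\newblock {\em Geometric methods in group theory}.
\newblock PhD thesis, Columbia University, 1993.

\bibitem{Serre}
Jean-Pierre Serre.
\newblock {\em Trees}.
\newblock Springer-Verlag, Berlin, 1980.

\bibitem{Shapiro}
Michael Shapiro.
\newblock Pascal's triangles in abelian and hyperbolic groups.
\newblock {\em J. Austral. Math. Soc. Ser. A}, 63(2):281--288, 1997.

\bibitem{Sisto}
Alessandro Sisto.
\newblock Quasi-convexity of hyperbolically embedded subgroups.
\newblock {\em Math. Z.}, 283:649--658, 2016.

\end{thebibliography}

\end{document}
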